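# Exactly optimal quickest detection of moving and unlocated anomalies

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Rovatsos, Moustakides and Veeravalli [RMV] seek the stopping rule that minimizes Lorden's delay over the worst path of a moving anomaly, subject to a mean time to false alarm of at least γ. They solve this exactly for identical sensors. For heterogeneous sensors they obtain first-order optimality as γ→∞.

The strongest related results I know are listed below. I could not search the literature.

- **One known post-change law.** CUSUM is first-order optimal (Lorden [L]) and exactly optimal (Moustakides [M], Ritov [R]).
- **Composite alternatives.** Exact optimality is known when the problem reduces to one pair of laws, by stochastic ordering [UVM] or by symmetry [RMV, SZZL].
- **An unknown fixed set of affected sensors.** First-order optimal rules include Mei's sum-CUSUM [Mei]. Fellouris and Sokolov [FS] obtain optimality up to an additive constant.

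This paper solves Lorden's problem **exactly, for every γ, without symmetry or a least favorable distribution** (Theorem 1). The solution covers:

- the heterogeneous problem of [RMV], under its original criterion;
- anomalies of varying size, and motion constrained by a graph;
- an unknown fixed location, or an unknown parameter in a compact set;
- an adversary who moves the anomaly in response to the data. Here the optimal rule is a scalar CUSUM whose mixture weights depend on its current value.

Theorem 2 shows that new rules are needed. In Gaussian networks, max-CUSUM and sum-CUSUM are never exactly optimal for a fixed location. In a two-sensor family at large γ, the test of [RMV] is exactly optimal only at isolated parameter values, however its weights are chosen.

The optimal rule is specified by the unique solution of a Bellman equation, computed by an iteration with an explicit error bound. I do not claim a closed form.

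Three ideas are borrowed. Data-dependent change times come from [R]. Using accumulated Lagrange multipliers as a state comes from Marcet and Marimon [MM]. State-dependent least favorable laws appear in sequential testing in [FZP].

## 2. Model and results

### The model

Under P, the observations $X_1,X_2,\dots$ are i.i.d. in a standard Borel space. They generate the filtration $\mathcal F_t$. We write $E_t$ for conditional expectation given $\mathcal F_t$, defined for every history by integrating out later observations.

Let $Z$ be a compact metric space of *modes*. Mode $z$ has likelihood ratio $L(z,x)\in(0,\infty)$, continuous in $z$ and measurable in $x$. Assume that, for some $0<J<\infty$ and all $z$,
$$E L(z,X)=1,\qquad E[L(z,X)\log L(z,X)]\le J .$$
The allowed transitions form a closed set $N\subset Z\times Z$ with nonempty sections $N(z)$.

A *scenario* after time $\nu\ge0$ is a sequence $(z_t)_{t>\nu}$ in which $z_t$ is $\mathcal F_{t-1}$-measurable and $z_{t+1}\in N(z_t)$. Its likelihood ratio is
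$$\Lambda_{\nu,t}=\prod_{i=\nu+1}^tL(z_i,X_i).$$

A possibly randomized rule $\tau\ge1$ is described by $y_t=P(\tau>t\mid\mathcal F_t)$, so $1=y_0\ge y_1\ge\dots\ge0$. Its delay $D(\tau)$ is the least $d$ such that, for every $\nu$ and every scenario,
$$E_\nu\sum_{t\ge\nu}\Lambda_{\nu,t}\,y_t\le d\,y_\nu\quad\text{a.s.}\tag{1}$$
By change of measure, (1) says that the expected delay given $\mathcal F_\nu$ and $\tau>\nu$ is at most $d$. A rule is *optimal at level γ* if it minimizes $D(\tau)$ subject to $E\tau\ge\gamma$.

**Sensor networks.** Take independent sensors with positive likelihood ratios $\ell_j=f_j/g_j$ and finite divergences $\mathrm{KL}(f_j\|g_j)$. Let $\mathcal E$ be any family of nonempty sets of sensors, and put $\ell_A=\prod_{j\in A}\ell_j$. In each model below, $L(z,\cdot)=\ell_A$, where $A$ is the first letter of $z$.

| Anomaly | $Z$ | Transitions |
|---|---|---|
| Deterministic path [RMV] | $\mathcal E^{\mathbb N}$ | the shift $\mathsf S$ |
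| Fixed unknown location | $\mathcal E$ | $z\to z$ |
| Reacts to the data | $\mathcal E$ | all |
| Commits $k$ steps ahead | $\mathcal E^k$ | drop the first letter, append any letter |

For motion on a graph, replace $\mathcal E^{\mathbb N}$ by the set of walks.

Suppose $N$ is the graph of a map, as in the first two rows. Write $V_\nu(z)$ for the left side of (1) when $z_{\nu+1}=z$. By Fatou's lemma it is lower semicontinuous (lsc) in $z$. So if (1) holds for a countable dense set of nonrandom $z$, it holds simultaneously for all $z$. In particular, **in the first row $D$ is exactly the WADD of [RMV]**.

### The rule

Let $\mathcal M$ be the finite positive measures on $Z$, with the weak topology. Write $|\mu|$ for total mass and $(L_x\mu)(dz)=L(z,x)\mu(dz)$.

A *move* from $\mu$ transports $\mu$ along $N$ and injects new mass. Formally, it consists of a measure $\kappa$ on $N$ with first marginal $\mu$, and a measure $\eta\in\mathcal M$. Its result $\lambda$ is the second marginal of $\kappa$ plus $\eta$. Let $R(\mu)$ be the set of possible results.

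Fix $d>1$. Let $\mathcal U$ be the class of bounded, nonnegative, lsc, convex, nonincreasing functions on $\mathcal M$. Define
$$r(\mu,\lambda)=1+(d-1)|\lambda|-d|\mu|,\qquad (TU)(\mu)=\min_{\lambda\in R(\mu)}\{r(\mu,\lambda)+EU(L_X\lambda)\}.$$
The Bellman equation is
$$Q=T(Q^+).\tag{2}$$
Given its solution, fix a Borel choice of minimizing move, with result $\Pi(\mu)$. Set
$$\mu_0=0,\qquad \lambda_t=\Pi(\mu_t),\qquad \mu_{t+1}=L_{X_{t+1}}\lambda_t,$$
$$\tau^*=\inf\{t\ge1:Q(\mu_t)\le0\}.$$
The mass $\eta_t$ injected at time $t$ acts as the Lagrange multiplier of (1) at $\nu=t$.

The following condition removes the need for randomization.

**(C)** For every $\lambda\ne0$ and every strictly decreasing Borel function $F$ on $\mathcal M$, the variable $F(L_X\lambda)$ has no atoms.

Every network whose $\ell_j$ have atomless laws satisfies (C). Indeed, some sensor $j$ is affected on a set of modes of positive $\lambda$-mass. Given the other sensors, $F(L_X\lambda)$ is strictly decreasing in $\ell_j$.

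**Theorem 1.**

**(a)** Equation (2) has exactly one solution with $Q^+\in\mathcal U$. It is convex and is the limit of the iteration $Q_0=0$, $Q_{n+1}=T(Q_n^+)$. The function $\Gamma(d)=Q(0)$ is a continuous increasing bijection of $(1,\infty)$ onto itself, and
$$0\le \frac1{Q_n(0)}-\frac1{\Gamma(d)}\le\frac1n\qquad(n\ge1).$$

**(b)** For every $\gamma>1$,
$$\min\{D(\tau):E\tau\ge\gamma\}=\Gamma^{-1}(\gamma).$$
Take $d=\Gamma^{-1}(\gamma)$. Every optimal rule has $E\tau=\gamma$, continues when $Q(\mu_t)>0$, and stops when $Q(\mu_t)<0$.

**(c)** Under (C), $\tau^*$ is optimal, and it is the only optimal rule up to null sets.

Put $H(\lambda)=1+(d-1)|\lambda|+EQ^+(L_X\lambda)$, a convex function.

**Corollary.** Consider a network with atomless $\ell_j$, and any $\gamma>1$.

1. **Deterministic paths.** The unique solution of the problem of [RMV] is $\tau^*$, with $\lambda_t\in\arg\min\{H(\lambda):\lambda\ge\mathsf S\mu_t\}$.

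2. **Fixed unknown location.** The unique optimal rule is $\tau^*$, with $\mu_t\in\mathbb R_+^{\mathcal E}$ and $\lambda_t\in\arg\min\{H(\lambda):\lambda\ge\mu_t\}$.

3. **Reacting adversary.** There are a threshold $B$ and a Borel map $\alpha(\cdot)$ into the probability vectors on $\mathcal E$ such that the unique optimal rule is
$$W_0=0,\quad W_t=\max(W_{t-1},1)\sum_{A\in\mathcal E}\alpha_A(W_{t-1})\,\ell_A(X_t),\quad \tau^*=\inf\{t:W_t\ge B\}.$$

4. **Finite-dimensional approximation.** Let $d$ be the optimal delay in part 1, and let $k>d\log d$. The optimal level-γ rule for the model $Z=\mathcal E^k$ has $\mathrm{WADD}\le d/(1-de^{-k/d})$.

### Comparison with known procedures

Take $K\ge2$ Gaussian sensors, $g_j=N(0,1)$ and $f_j=N(a_j,1)$ with $a_j>0$. One sensor is affected at a time. Fix a threshold $b>0$.

The local CUSUMs are $Y_{j,t}=(Y_{j,t-1}+\log\ell_j(X_t))^+$, started at 0. *Max-CUSUM* and *sum-CUSUM* stop when their maximum or their sum reaches $b$.

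The *M-CUSUM* of [RMV] uses fixed weights $\alpha$. It stops when $W_t=\max(W_{t-1},1)\,\alpha\cdot\ell(X_t)$ reaches $e^b$.

**Theorem 2.**

**(a)** For a fixed unknown location, max-CUSUM and sum-CUSUM are not optimal at any level.

**(b)** For deterministic paths, an M-CUSUM is optimal at its own false-alarm level if and only if every path within the support of $\alpha$ attains its worst-case delay.

**(c)** For deterministic paths, take $K=2$ and fix $a_1$. For every sufficiently large γ, the set of $a_2$ for which some M-CUSUM is optimal at level γ is bounded and has no accumulation point in $(0,\infty)$.

Thus the homogeneous case $a_2=a_1$ solved in [RMV] is an isolated point.

## 3. Proof of Theorem 1

We use the following selection theorem [BS, Proposition 7.33]. If $f$ is lsc on a closed subset of $A\times B$, with $A$ metrizable and $B$ compact metrizable, then $\min_b f(a,b)$ is lsc in $a$ and has a Borel minimizer.

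### Step 1. The Bellman equation

The graph of $R$ is a convex cone. Each $R(\mu)$ contains a measure of mass $|\mu|$, obtained from a Borel selection of $N$. Also $R(\mu+\rho)\subset R(\mu)$, because the transported part of $\rho$ can be counted as injected.

Let $U\in\mathcal U$. Since $r=1-|\mu|+(d-1)|\eta|$, comparison with a move having $\eta=0$ restricts the minimization to
$$|\eta|\le\|U\|_\infty/(d-1).\tag{3}$$
For bounded $|\mu|$, these moves lie in a compact set. The objective is lsc by Fatou's lemma. Hence $TU$ is lsc and has a Borel minimizing move. It is also convex, and
$$|\rho|\le TU(\mu)-TU(\mu+\rho)\le d|\rho|.\tag{4}$$
For the left inequality, add a transport of $\rho$ to the optimal move from $\mu$. The right inequality follows from $R(\mu+\rho)\subset R(\mu)$. Since $TU\le1+\|U\|_\infty$, we get $(TU)^+\in\mathcal U$.

**Existence.** The functions $U_n=Q_n^+$ increase with $n$. To bound them, put
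$$v(u)=\Big(d-\frac{\log^+(u/2)}{2J}\Big)^+,\qquad \varphi(w)=\int_w^\infty v(u)\,du .$$
For a probability measure $\alpha$ on $Z$, the variable $Y=|L_X\alpha|$ has $EY=1$ and, by convexity, $EY\log Y\le J$. Therefore, for $w>0$,
$$E\varphi(wY)-\varphi(w)=E\int_w^{wY}(v(w)-v(u))\,du\le\frac{w}{2J}E(Y\log Y-Y+1)\le\frac w2 .$$

Suppose $U_n\le\varphi(|\cdot|)$. A move to mass $w=\max(|\mu|,2)$ gives
$$TU_n(\mu)\le1-w+d(w-|\mu|)+\varphi(w)+w/2\le\varphi(|\mu|).$$
So $U_n$ increases to some $U\in\mathcal U$ with $U\le\varphi(|\cdot|)$. Minima over a compact set commute with increasing limits of lsc functions. Thus $Q=TU$ satisfies $Q^+=U$, solves (2), and obeys (4). Write $\Gamma=Q(0)\ge1$.

**Uniqueness and error bound.** Let $Q'$ be any solution with $U'=(Q')^+\in\mathcal U$, and let $\Gamma'=Q'(0)$. By monotonicity, $U_n\le U'$.

For $0<\theta<1$, put $U'_\theta(\mu)=\theta U'(\mu/\theta)$. Scaling gives
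$$TU'_\theta(\mu)=1-\theta+\theta Q'(\mu/\theta).$$
By induction,
$$U_n\ge U'_\theta-\big(\theta\Gamma'-n(1-\theta)\big)^+ .$$
Choosing $\theta=n/(n+\Gamma')$ gives $U_n\ge U'_\theta$. Letting $n\to\infty$ yields $U\ge U'$, so $Q=Q'$. At $\mu=0$ we obtain $n\Gamma/(n+\Gamma)\le Q_n(0)\le\Gamma$, which is the stated error bound.

**A lower bound on the mass.** By (4), $\Gamma-d|\mu|\le Q(\mu)\le\Gamma-|\mu|$. For $\lambda=\Pi(\mu)$, equation (2) then gives
$$\Gamma-|\mu|\ge r(\mu,\lambda)+\Gamma-d|\lambda|.$$
That is, $|\lambda|+(d-1)|\mu|\ge1$. Since $|\lambda|\ge|\mu|$,
$$|\lambda_t|\ge\max(|\mu_t|,1/d).\tag{5}$$

From now on, run the recursion for all $t$, even after stopping. With $r_t=1-|\lambda_t|+d|\eta_t|$, we have
$$Q(\mu_t)=r_t+E_tU(\mu_{t+1}).\tag{6}$$
All terms are integrable, by (3) and $E|\mu_{t+1}|=E|\lambda_t|$.

### Step 2. No rule does better

Let $D(\tau)\le d$. Disintegrate the transport at time $t$ into a kernel $\pi_t(z,dz')$, jointly measurable in $z$ and the history, and supported on $N(z)$.

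For each $\nu$, draw $z_{\nu+1}$ from $\eta_\nu/|\eta_\nu|$ (arbitrarily if $\eta_\nu=0$). Then draw $z_{t+1}$ from $\pi_t(z_t,\cdot)$ for $t>\nu$. Use auxiliary random numbers independent of the data. Each fixed value of these numbers gives a scenario, if we use a fixed selection of $N$ on exceptional sets.

Let $\bar\Lambda_{\nu,t}$ be the likelihood ratio averaged over the auxiliary numbers. Unrolling the recursion gives
$$|\lambda_t|=\sum_{\nu\le t}|\eta_\nu|\bar\Lambda_{\nu,t}.$$
By (1) and Fubini's theorem,
$$c_\nu:=E\Big[|\eta_\nu|\Big(dy_\nu-\sum_{t\ge\nu}\bar\Lambda_{\nu,t}y_t\Big)\Big]\ge0 .$$
Consequently,
$$E\sum_{t<n}y_tr_t\ge E\sum_{t<n}y_t+\sum_{\nu<n}c_\nu .$$
On the other hand, (6) and summation by parts give
$$E\sum_{t<n}y_tr_t\le\Gamma-\sum_{t=1}^{n-1}E\big[(y_{t-1}-y_t)Q^+(\mu_t)+y_tQ^-(\mu_t)\big].$$
Letting $n\to\infty$ yields
$$E\tau+\sum_{\nu\ge0}c_\nu+\sum_{t\ge1}E\big[(y_{t-1}-y_t)Q^+(\mu_t)+y_tQ^-(\mu_t)\big]\le\Gamma.\tag{7}$$

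Thus $E\tau\le\Gamma$. If equality holds, every other term in (7) vanishes. The rule then continues when $Q(\mu_t)>0$ and stops when $Q(\mu_t)<0$. Moreover, $c_0\ge(d-D(\tau))|\lambda_0|$, so (5) forces $D(\tau)=d$.

It remains to construct a rule with $D(\tau)\le d$ and $E\tau\ge\Gamma$.

### Step 3. The delay of $\tau^*$ is at most $d$

Fix $\nu$, a scenario, and $\varepsilon>0$. Add a small mass that follows the scenario:
$$\lambda_t^\varepsilon=\lambda_t+\varepsilon\Lambda_{\nu,t}\delta_{z_{t+1}}\quad(t\ge\nu),\qquad \mu_t^\varepsilon=\mu_t+\varepsilon\Lambda_{\nu,t}\delta_{z_t}\quad(t>\nu).$$
Then $\mu^\varepsilon_{t+1}=L_{X_{t+1}}\lambda^\varepsilon_t$. Put $\Delta_t=U(\mu_t)-U(\mu_t^\varepsilon)\ge0$.

Since $\lambda_\nu^\varepsilon\in R(\mu_\nu)$ and $\lambda_\nu$ is a minimizer,
$$E_\nu\Delta_{\nu+1}\le(d-1)\varepsilon .$$
For $t>\nu$ we have $\lambda_t^\varepsilon\in R(\mu_t^\varepsilon)$, so
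$$Q(\mu_t^\varepsilon)\le r_t-\varepsilon\Lambda_{\nu,t}+E_tU(\mu_{t+1}^\varepsilon).$$

Let $\sigma_\varepsilon$ be the first $t>\nu$ with $Q(\mu_t^\varepsilon)\le0$. For $\nu<t<\sigma_\varepsilon$, both $Q(\mu_t)$ and $Q(\mu_t^\varepsilon)$ are positive. Subtracting the last inequality from (6) gives
$$\Delta_t\ge\varepsilon\Lambda_{\nu,t}+E_t\Delta_{t+1}.$$
Summing, and using $\Delta_t\ge0$,
$$E_\nu\sum_{t>\nu}\Lambda_{\nu,t}\mathbf 1\{\sigma_\varepsilon>t\}\le d-1 .$$

If $\tau^*>t$, then (4) shows that $\sigma_\varepsilon>t$ for all small $\varepsilon$. By Fatou's lemma, the same bound holds with $\tau^*$ in place of $\sigma_\varepsilon$. That sum vanishes on $\{\tau^*\le\nu\}$, so adding the term $t=\nu$ proves (1). The argument is valid for every history.

### Step 4. Under (C), $E\tau^*\ge\Gamma$

We first need an integrable bound. For each probability measure $\alpha$ on $Z$, the variable $|L_X\alpha|$ has mean one and no atoms. Hence the open sets
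$$\{\alpha:P(|L_X\alpha|>1+\delta)>\delta\},\qquad\delta>0,$$
cover the compact space of probability measures. So a single $\delta$ works for all $\alpha$.

By (5), a fixed number of consecutive such increases takes $|\mu_t|$ above $2\Gamma$ from any state. Thus $\bar\sigma=\inf\{t:|\mu_t|\ge2\Gamma\}$ has finite mean.

For $\theta\in[\frac12,1)$, define
$$\sigma_\theta=\inf\{t:Q(\theta\mu_t)\le0\}\le\bar\sigma,\qquad \Delta_t=U(\theta\mu_t)-\theta U(\mu_t).$$
For $t<\sigma_\theta$, using $\theta\lambda_t\in R(\theta\mu_t)$ in (2) gives
$$\Delta_t\le Q(\theta\mu_t)-\theta Q(\mu_t)\le1-\theta+E_t\Delta_{t+1}.$$
The process $\Delta$ is bounded, $\Delta_0=(1-\theta)\Gamma$, and $\Delta_{\sigma_\theta}\le0$. Optional stopping gives $E\sigma_\theta\ge\Gamma$.

By (C), (4) and (5), almost surely $Q(\mu_t)\neq0$ for all $t$. Hence $\sigma_\theta\to\tau^*$ as $\theta\uparrow1$, and dominated convergence gives $E\tau^*\ge\Gamma$.

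With Steps 2 and 3, this shows that $\tau^*$ is the unique optimal rule at level $\Gamma(d)$.

### Step 5. Existence without (C)

Append an independent standard normal $\xi$ to each observation, and multiply $L$ by $e^{\varepsilon\xi-\varepsilon^2/2}$, where $0<\varepsilon\le1$. The enlarged model satisfies (C). Let $\tau_\varepsilon$ be its optimal rule with delay $d$, and let $\Gamma_\varepsilon=E\tau_\varepsilon$.

By Jensen's inequality, the enlargement increases $TU$ for convex $U$. Step 1, with $J+1$ in place of $J$, therefore gives $\Gamma\le\Gamma_\varepsilon\le C$ for a constant $C$ independent of $\varepsilon$.

By Step 3, the continuation of $\tau_\varepsilon$ after any surviving history has delay at most $d$. Applying Step 2 to that continuation gives
$$E(\tau_\varepsilon-n)^+\le C\,P(\tau_\varepsilon>n)\le C^2/n.$$

Put $y_t^\varepsilon=P(\tau_\varepsilon>t\mid X_1,\dots,X_t)$. Along a sequence $\varepsilon\to0$, each $y_t^\varepsilon$ converges weak\* in $L^\infty$ to some $y_t$. The limit is a rule for the original model. It satisfies $E\sum_{t<n}y_t\ge\Gamma-C^2/n$, so its mean is at least $\Gamma$.

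Finally, fix a scenario of the original model. Truncate the sum in (1) for $\tau_\varepsilon$, and integrate over an event in $\mathcal F_\nu$. The Gaussian factors are independent of the $X_t$ and tend to 1 in $L^1$, so the inequality passes to $y$. Removing the truncation gives $D\le d$.

### Step 6. The range of Γ

By (3), for $d,d'>1$,
$$|T_dU-T_{d'}U|\le\frac{|d-d'|\,\|U\|_\infty}{\min(d,d')-1}.$$
Also, $T$ is nonexpansive in the supremum norm. So each $Q_n(0)$ is continuous in $d$. The uniform error bound then shows that $\Gamma$ is continuous.

If $d'<d$ and $\Gamma(d')\ge\Gamma(d)$, the rule constructed for $d'$ contradicts Step 2. Hence $\Gamma$ is strictly increasing.

The constant rule $\tau=\lfloor d\rfloor$ shows that $\Gamma(d)\ge\lfloor d\rfloor$. For $d\le2$, take $\varphi$ as defined for $d=2$. Injecting $w\delta_z$ gives
$$1\le\Gamma(d)\le1+(d-1)w+E\varphi(wL(z,X)).$$
Let $d\downarrow1$ and then $w\to\infty$ to obtain $\Gamma(1+)=1$. ∎

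## 4. Proof of the Corollary

**Parts 1 and 2.** Here $R(\mu)$ is $\{\lambda\ge\mathsf S\mu\}$ and $\{\lambda\ge\mu\}$ respectively. Apply Theorem 1.

**Part 3.** Here $R(\mu)=\{\lambda:|\lambda|\ge|\mu|\}$, so $Q(\mu)=q(|\mu|)$. By (4), $q$ has a unique zero $w_1$.

The function $h(w)=\min_{|\lambda|=w}H(\lambda)$ is convex. It has a minimizer $w_0$, which is positive by (5). An optimal move from mass $w$ therefore goes to mass $w'=\max(w,w_0)$, with weights minimizing
$$E\,q^+\Big(w'\sum_A\alpha_A\ell_A(X)\Big).$$
Set $W_t=|\mu_t|/w_0$ and $B=w_1/w_0$. When $|\mathcal E|=1$, this recovers Moustakides' theorem.

**Part 4.** Let $\tau^*$ be the rule of part 1. Fix a surviving history at time $\nu$ and a subsequent path. Let $m_n$ be the conditional mean of $(\tau^*-\nu-n)^+$ on that path.

Applying (1) at time $\nu+n$ gives $m_n\le d(m_n-m_{n+1})$. Hence the probability of surviving $k$ more steps is at most $m_k\le de^{-k/d}=:p$.

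In the model $\mathcal E^k$, the next $k$ locations are determined at the start of each block of $k$ steps. Each block thus contributes conditional expected delay at most $d$, and is survived with probability at most $p$. So $\tau^*$ has delay at most $d/(1-p)$ in that model.

The optimal rule of that model does at least as well, and its scenarios include all deterministic paths. ∎

## 5. Proof of Theorem 2

An optimal rule equals $\tau^*$ and has $c_\nu=0$ in (7). In both models considered here, this means:

**(★)** Almost surely on $\{\tau>\nu\}$, the measure $\eta_\nu$ is carried by modes with $V_\nu(z)=d$.

All three procedures are pathwise monotone in their starting state. From a nonzero $Y$, or from $W>1$, they stop strictly earlier than from the initial state with positive probability, in every mode. So if one of them is optimal, (★) shows that **no mass is injected at such states**.

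### Part (a)

Suppose the rule is optimal. Write $u=\log\ell(X_1)$ and $s=\log\ell(X_1)+\log\ell(X_2)$, both vectors in $\mathbb R^K$. Consider
$$A=\{0<u_1<b,\ u_j<0\text{ for all }j\ge2\}.$$
On $A$, the rule continues at time 1 and $\eta_1=0$. Therefore $\mu_2$, and with it the decision at time 2, is a function of $s$ alone.

Condition on a value of $s$ with all coordinates negative. Then $u$ has a nondegenerate Gaussian law. On $A$, both procedures stop at time 2 if $u_2<s_2-b$. Both continue if $s_j<u_j<0$ for all $j\ge2$. Each event has positive conditional probability, a contradiction.

### Part (b)

At every step, the M-CUSUM stops with probability bounded below. Its expected delay is therefore a continuous function of the path. Its worst case is a change at time 0. So the condition in (b) says that its worst-case delay equals its average delay under $\mathbf a=\alpha^{\otimes\mathbb N}$.

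Sufficiency is then Theorem 1 of [RMV], which states that this average is a lower bound for the optimal delay.

For necessity, suppose the M-CUSUM is optimal. We show that $\lambda_0$ is a multiple of $\mathbf a$.

Write $Q(\mu)=q(\mathsf S\mu)$. The function $q$ also satisfies (4), so it is Lipschitz in total variation. For a word $s$ of length $t$, put $\alpha_s=\prod_i\alpha_{s_i}$. Let $\lambda^s$ be the restriction of $\lambda_0$ to paths beginning with $s$, shifted $t$ times.

On histories with $1<W_i<e^b$ for $1\le i<t$, nothing is injected at those times. Hence
$$\mathsf S\mu_t=\sum_s\Big(\prod_{i\le t}\ell_{s_i}(X_i)\Big)\lambda^s .$$
For almost all such histories, $q(\mathsf S\mu_t)\le0$ exactly when $W_t\ge e^b$. The likelihood vectors have positive density on $(0,\infty)^K$. By continuity,
$$q\Big(\sum_s\Big(\prod_{i\le t}x_{i,s_i}\Big)\lambda^s\Big)=0\tag{8}$$
for all $x_1,\dots,x_t\in[0,\infty)^K$ with $\alpha\cdot x_i=e^{b/t}$.

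Zeros of $q$ have mass at most $\Gamma$. If $\alpha_s=0$, the coefficient of $\lambda^s$ in (8) can be made arbitrarily large, so $\lambda^s=0$. If $\alpha_s>0$, take $x_i$ supported on coordinate $s_i$ to get
$$q(e^b\lambda^s/\alpha_s)=0.\tag{9}$$
Thus $|\lambda^s|\le\Gamma\alpha_s$ for every word. It follows that $\lambda_0$ has a bounded density $f$ with respect to $\mathbf a$.

Let $f_t$ be the conditional expectation of $f$ given the first $t$ letters. By martingale convergence,
$$\sum_{s:\,\alpha_s>0}\alpha_s\big\|\lambda^s/\alpha_s-f_t(s)\,\mathbf a\big\|_{TV}=\|f-f_t\|_{L^1(\mathbf a)}\to0 .$$
With (9), this gives $q(e^bf(z)\,\mathbf a)=0$ for $\mathbf a$-almost every path $z$. Since $c\mapsto q(c\,\mathbf a)$ is strictly decreasing, $f$ is constant. It is positive by (5).

Now (★) at $\nu=0$ says that $\mathbf a$-almost every path has delay $d$. By continuity, so does every path in the support of $\mathbf a$.

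### Part (c)

Write $a=a_2$. Call $(a,\alpha,b)$, with $b\ge0$, *balanced* if its M-CUSUM has $E\tau=\gamma$ and the same delay on every path. This is a closed condition. We use two standard facts [L]: a CUSUM has $E\tau\ge e^b$, and its delay under its design alternative is $O(b)$ as $b\to\infty$.

If a weight is zero, the rule is neither balanced nor optimal. Indeed, the constant path at the ignored sensor has delay $E\tau$, and the other constant path has smaller delay. So by (b), for $b>0$, being optimal at level γ is equivalent to being balanced.

Below, $P^j$ and $E^j$ refer to one observation with sensor $j$ affected.

**(i) For large γ, no balanced triple has $b=0$.** Such a rule stops at the first occurrence of $A=\{\alpha\cdot\ell\ge1\}$. Thus $P(A)=1/\gamma$, and Cauchy–Schwarz gives
$$P^2(A)=P^1(A)\le(e^{a_1^2}/\gamma)^{1/2}.$$
Since $P(A)\ge P(\ell_1\ge1)P(\ell_2\ge1)$, large γ forces $a\ge a_1$. Jensen's inequality then gives
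$$\tfrac12E(\ell_1-1)^+\le\max_j\alpha_jE(\ell_j-1)^+\le E(\alpha\cdot\ell-1)^+\le P^1(A).$$
This is false for large γ.

**(ii) For each large γ, balanced triples have bounded $a$.** Suppose $a\to\infty$ along balanced triples. Since $0\le b\le\log\gamma$, we may assume $b\to b^*$.

We must have $\alpha_2\to0$. Otherwise, along a subsequence, the delay on the path $222\ldots$ tends to 1, while the delay on $111\ldots$ does not.

When sensor 2 is unaffected, $\alpha_2\ell_2\to0$ in probability. When it is affected, $\log(\alpha_2\ell_2)$ is Gaussian with variance $a^2$. Along a subsequence, it therefore converges in law to a variable with values $\pm\infty$.

The limiting rule is thus the CUSUM of sensor 1 with threshold $b^*$, with one addition. Whenever sensor 2 is affected, an independent coin with fixed bias may also stop it. All expectations converge, because the limit has no atom at the threshold and the one-step stopping probabilities are uniformly bounded below.

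So the limiting rule has $E\tau=\gamma$ and a common delay $d^*$ on all paths. In particular, $b^*\to\infty$ as $\gamma\to\infty$, and the path $111\ldots$ gives $d^*=O(b^*)$.

Let $V(w)$ be its remaining delay on $222\ldots$ from the value $w$, with $V(w)=0$ for $w\ge e^{b^*}$. Couple the statistics started at $w>1$ and at 1, using the same coins. They merge when the upper one falls to 1 or below. Until then, the upper one is a nonnegative martingale, so it reaches the threshold first with probability at most $we^{-b^*}$. Hence
$$V(1)-V(w)\le d^*we^{-b^*},$$
and this also holds trivially for $w\le1$.

The paths $1222\ldots$ and $222\ldots$ have equal delay, so
$$1=E^1[V(1)-V(\ell_1)]\le d^*e^{a_1^2-b^*}.$$
This is false for large γ.

**(iii) Balanced triples are isolated.** Let $\mathcal B$ be the set of balanced triples, with coordinates $(a,\alpha_1,b)$. It lies in $(0,\infty)\times(0,1)\times(0,\infty)$, and its part over any compact range of $a$ is compact.

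Projection to $a$ is injective. Indeed, the optimal rule is unique, and its first-step stopping region $\{\alpha\cdot\ell\ge e^b\}$ determines $\alpha$ and $b$. So $\mathcal B$ is homeomorphic to a relatively closed set $\mathcal B_0\subset(0,\infty)$, which is bounded by (ii).

We next show that $\mathcal B$ is an analytic set. Under each of $P,P^1,P^2$, the density of $\log(\alpha\cdot\ell)$ at $y$ is
$$\int\phi_1\big(y-\log(1+e^u)\big)\,\phi_2\big(y-\log(1+e^{-u})\big)\,du,$$
where $\phi_j$ is the Gaussian density of $\log(\alpha_j\ell_j)$. The integrand extends holomorphically in $y$ and the parameters, locally with Gaussian majorants. So this density and its distribution function are jointly real-analytic.

After rescaling $[0,b]$ to $[0,1]$, the transition operators of the killed log-CUSUM on $C[0,1]$ depend analytically on the triple and have norm less than one. Consequently $E\tau$ and the delays on eventually constant paths are analytic. These paths are dense, so $\mathcal B$ is the common zero set of a family of analytic functions.

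We use two classical facts. Such a zero set is locally defined by finitely many of the functions [F]. A real-analytic set of dimension at most one consists, near each of its points, of that point and an even number of disjoint arcs ending there [S].

The set $\mathcal B$ has dimension at most one, since it injects continuously into a line. Injectivity also allows at most one arc on each side of a point. Thus every point of $\mathcal B_0$ is either isolated or interior.

The interior of $\mathcal B_0$ is then both open and closed in $(0,\infty)$. Since it is bounded, it is empty. So $\mathcal B_0$ is closed and discrete in $(0,\infty)$. ∎
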